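\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bv}{{\bar v}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title{A global field is determined by its ring of Artin characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

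\begin{abstract}
We show that the character ring of the absolute Galois group of a global field, as an abstract commutative ring, determines the field. Every isomorphism between two such rings is the composite of an Adams operation and a field isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Neukirch and Uchida \cite{Neu,U76,U77}, a global field $K$ is determined by its absolute Galois group $G_K$. For number fields, certain quotients already suffice: the maximal three-step solvable quotient (Sa\"idi and Tamagawa \cite{ST}), or the maximal tame or pro-$\ell$-by-cyclotomic quotient (Karshon and Shusterman \cite{KS}). The abelian and the two-step nilpotent quotients do not suffice (Onabe \cite{On}, Koymans and Pagano \cite{KP}). In practice, however, one has access to $G_K$ mostly through the traces of its representations. This raises, for Galois groups, the classical problem of how much a character table knows (cf.\ Brauer \cite{Br}): \emph{does the character table of $G_K$ determine $K$?}

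We show that it does, and that less is needed. Let $R(G_K)$ be the ring of virtual Artin characters of $K$. We forget its basis of irreducible characters, its inner product and its degree map. The remaining commutative ring still determines $K$, and Theorem \ref{THM} describes all isomorphisms between two such rings. For example, $\Aut R(G_\Q)=\Zh^\times$.

Neukirch's method recognizes decomposition groups among the subgroups of $G_K$, and these subgroups are not visible in a character ring. We work with single conjugacy classes instead. A generator of tame inertia at a prime of norm $q$ is conjugate to its own $q$-th power, so the values of all characters on it lie in an unusually small abelian field. This property singles out the tame inertia classes and recovers $q$. Congruences between character values then detect the elements that commute with tame inertia, and these turn out to be dense in the decomposition group.

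Let us place this among earlier work; we know of no previous treatment of the question itself. The results on quotients do not apply, because a character table does not determine a finite group, or even whether it is metabelian \cite{Ma}. For a \emph{finite} group, the character ring determines the character table (Weidman \cite{We}); we do not use this. Closest to our result is the theorem of Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} that a global field is determined by its linear characters together with their $L$-series, and its refinements by Smit \cite{Sm}, Solomatin \cite{So} and Zheng \cite{Zh}. There the $L$-series or zeta functions are given, whereas here the primes and their norms have to be found inside the ring. Once they are found, Sections \ref{s:FF} and \ref{s:NF} adapt arguments from \cite{CSLMS} and \cite{Sm}. Lemma \ref{l:local} is a variant of Neukirch's Brauer group argument; compare Geyer \cite{Ge} and Ivanov \cite{Iv}.

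Section \ref{s:prelim} fixes notation and Section \ref{s:main} states the theorem. Sections \ref{s:classes}--\ref{s:dec} recover conjugacy classes, primes and decomposition groups, in that order. Section \ref{s:cond} reduces the theorem to finding a field isomorphism with a prescribed effect on primes, which is done in the two sections that follow it.

\section{Preliminaries}\label{s:prelim}

Let $G$ be a profinite group. Subgroups are closed, and $\langle g\rangle$ is the closed subgroup generated by $g$. The power $g^a$ is defined for all $a\in\Zh=\prod_\ell\Z_\ell$. For a prime number $\ell$ we write $g=g_\ell\,g_{\ell'}$ for the decomposition of $g$ in $\langle g\rangle$ into its pro-$\ell$ part and its prime-to-$\ell$ part.

Let $X(G)$ be the space of conjugacy classes of $G$. By compactness, two elements are conjugate if they are conjugate in every finite quotient, so $X(G)=\varprojlim X(G/U)$ over the open normal subgroups $U$. We often denote an element and its class by the same letter. The maps $x\mapsto x^a$, and in particular $x\mapsto x_\ell$, are continuous on $X(G)$.

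The \emph{character ring} $R(G)=\bigcup_U R(G/U)$ consists of the integral linear combinations of characters of continuous complex representations, viewed as functions on $X(G)$. For $k\in\Zh^\times$, let $\gamma_k$ be the automorphism $\zeta\mapsto\zeta^k$ of $\Q(\mu_\infty)$. The \emph{Adams operation}
\begin{equation}\label{e:adams}
(\psi^kf)(x):=f(x^k)=\gamma_k(f(x))
\end{equation}
is a ring automorphism of $R(G)$.

By a \emph{prime} of a global field $K$ we mean a non-archimedean place $v$. Its norm $Nv$ is the size of its residue field. For a prime $\bv$ of the separable closure above $v$, let $D_\bv\supset I_\bv\supset P_\bv$ be the decomposition, inertia and wild inertia groups. Let $p$ be the residue characteristic. Then $D_\bv\cong G_{K_v}$ is torsion-free, $D_\bv/I_\bv\cong\Zh$, the group $P_\bv$ is pro-$p$, and Frobenius acts on $I_\bv/P_\bv\cong\prod_{\ell\neq p}\Z_\ell$ as multiplication by $Nv$. By the Schur--Zassenhaus and Hall theorems \cite[\S2.3]{RZ}, $P_\bv$ has complements in $I_\bv$, they are all conjugate, and every subgroup of $I_\bv$ of order prime to $p$ lies in one of them. We write $X_v$ for the image of $D_\bv$ in $X(G_K)$ and $D_v^\ab$ for its image in $G_K^\ab$. Both are closed and depend only on $v$.

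\begin{lemma}\label{l:schmidt}
A non-trivial subgroup $C$ of $G_K$ lies in $D_\bv$ for at most one prime $\bv$. If $C\subset D_\bv$, then the normalizer of $C$ also lies in $D_\bv$.
\end{lemma}

\begin{proof}
The first statement is F.\,K.~Schmidt's theorem \cite[(12.1.3)]{NSW}. If $s$ normalizes $C$, then $C\subset D_{s\bv}$, so $s\bv=\bv$.
\end{proof}

An isomorphism of global fields $\sigma\colon K\to L$ induces an isomorphism $G_K\to G_L$, well defined up to conjugation, and hence a ring isomorphism $\sigma_*\colon R(G_K)\to R(G_L)$.

\section{The main theorem}\label{s:main}

\begin{theorem}\label{THM}
For global fields $K$ and $L$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The rings $R(G_K)$ and $R(G_L)$ are isomorphic.
\item[(ii)] The groups $G_K$ and $G_L$ have the same character table, i.e., some bijection $X(G_K)\to X(G_L)$ identifies their sets of irreducible characters.
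\item[(iii)] For some prime number $\ell$, the Grothendieck rings of continuous finite-dimensional $\Qlb$-representations of $G_K$ and $G_L$ are isomorphic.
\item[(iv)] The fields $K$ and $L$ are isomorphic.
\end{enumerate}
Moreover, every ring isomorphism $\Phi\colon R(G_K)\to R(G_L)$ equals $\sigma_*\circ\psi^k$ for a unique field isomorphism $\sigma\colon K\to L$ and a unique $k\in\Zh^\times$.
\end{theorem}

Clearly (iv) implies the other conditions, and (ii) implies (i). To see that (iii) implies (i), view the Grothendieck ring as a ring of continuous class functions, by taking traces. An element that is integral over $\Z$ takes finitely many values, so it factors through a finite quotient. By linear independence of irreducible characters, it then involves only representations with finite image. Conversely, such elements are integral, because the character ring of a finite group is finite over $\Z$. So $R(G_K)$ is isomorphic to the integral closure of $\Z$ in the Grothendieck ring.

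It remains to prove the last assertion, which contains (i)$\Rightarrow$(iv). It follows from Proposition \ref{p:cond}, combined with Proposition \ref{p:FF} for function fields and Proposition \ref{p:NF} for number fields. From now on, we fix a ring isomorphism $\Phi\colon R(G_K)\to R(G_L)$.

\section{From character rings to conjugacy classes}\label{s:classes}

This section uses nothing about $G_K$ and $G_L$ except that they are profinite.

\begin{proposition}\label{p:classes}
There is a unique homeomorphism $\varphi\colon X(G_K)\to X(G_L)$ with
\[
(\Phi f)(\varphi(x))=f(x)\qquad\text{for all } f\in R(G_K),\ x\in X(G_K).
\]
For all classes $x,y$, all $k\in\Zh^\times$ and all prime numbers $\ell$, it satisfies
\begin{enumerate}
\item[(a)] $\varphi(x^k)=\varphi(x)^k$;
\item[(b)] $x_\ell=y_\ell$ if and only if $\varphi(x)_\ell=\varphi(y)_\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
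For a finite group $G$, the algebra $R(G)\otimes\C$ consists of all class functions, so evaluation identifies $X(G)$ with the set of ring homomorphisms $R(G)\to\C$. Passing to the limit, the same holds for profinite $G$. The topology of $X(G)$ is the coarsest one in which every $f\in R(G)$ is locally constant. This gives $\varphi$, and (a) follows from \eqref{e:adams}.

For a prime number $m$, write $x\sim_m y$ if $x_{m'}=y_{m'}$ as classes. Fix a maximal ideal $\mathfrak m$ above $m$ in the ring of all algebraic integers. Then
\[
x\sim_m y\iff f(x)\equiv f(y)\bmod\mathfrak m\ \text{ for all } f\in R(G).
\]
For finite groups this is \cite[Theorem 8.20]{Is}, and the profinite case follows by passing to the limit. Hence $\varphi$ and its inverse preserve each relation $\sim_m$.

Let $Y(x)$ be the smallest closed subset of $X(G)$ that contains $x$ and is a union of $\sim_m$-classes for every $m\ne\ell$. Then $\varphi(Y(x))=Y(\varphi(x))$. So (b) follows once we show that
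\[
Y(x)=\{y: y_\ell=x_\ell\}.
\]
The right-hand side is closed and is a union of $\sim_m$-classes for $m\neq\ell$, so it contains $Y(x)$. For the converse, delete the components $x_m$ with $m\neq\ell$ from $x$, one after the other. This gives a sequence in $Y(x)$ converging to $x_\ell$, so $x_\ell\in Y(x)$. If $y_\ell=x_\ell$, start from $y_\ell$ and insert the components $y_m$ one after the other. This gives a sequence in $Y(x)$ converging to $y$.
\end{proof}

\section{From conjugacy classes to primes}\label{s:primes}

For a class $x$, put
\[
W(x):=\{k\in\Zh^\times: x^k=x\}.
\]
By Proposition \ref{p:classes}(a), we have $W(\varphi(x))=W(x)$. We will read off the primes from these groups.

\begin{lemma}\label{l:local}
Let $T\cong\Z_\ell$ be a subgroup of $G_K$ whose normalizer has infinite image in $\Aut(T)=\Z_\ell^\times$. Then $T\subset I_\bv$ for a prime $\bv$ of residue characteristic different from $\ell$.
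\end{lemma}

\begin{proof}
Choose an element of the normalizer that acts with infinite order, and let $s$ be its pro-$\ell$ part. Then $\langle s\rangle\cong\Z_\ell$ acts faithfully on $T$. So $H:=T\rtimes\langle s\rangle$ is a torsion-free pro-$\ell$ subgroup of $G_K$ on two generators, and
\[
H^2(H,\F_\ell)=H^1(\langle s\rangle,H^1(T,\F_\ell))\neq0.
\]
In particular $\ell\neq\operatorname{char}K$, since fields of characteristic $\ell$ have $\ell$-cohomological dimension at most one. The fixed field $F$ of $H$ contains $\mu_\ell$, so there is a non-zero class $\alpha\in\Br(F)[\ell]\cong H^2(H,\F_\ell)$.

The class $\alpha$ is defined over all sufficiently large finite extensions of $K$ in $F$. By the Hasse principle, each of these has a finite non-empty set of places at which $\alpha$ is non-zero. The inverse limit of these sets is non-empty. Hence there is a place $\bv$ with $H^2(H\cap D_\bv,\F_\ell)\neq0$, and it is non-archimedean because $H$ is torsion-free. A subgroup of infinite index in $H$ lies in $T$ or meets $T$ trivially, so it is trivial or isomorphic to $\Z_\ell$, and its $H^2$ vanishes. Therefore $H\cap D_\bv$ contains an open normal subgroup of $H$, and $H\subset D_\bv$ by Lemma \ref{l:schmidt}.

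Suppose that $\bv$ has residue characteristic $\ell$, so that $K_v$ is a finite extension of $\Q_\ell$. Then $H$ is the absolute Galois group of an algebraic extension $F'$ of $K_v$. This extension is infinite, as it contains the unramified extensions of all degrees prime to $\ell$. Restriction multiplies local invariants by the degree, and $\Br(F')[\ell]\neq0$. So $[F':E]$ is prime to $\ell$ for all sufficiently large finite extensions $E$ of $K_v$ in $F'$. For such $E$, the group $H^1(G_E,\F_\ell)$ injects into $H^1(H,\F_\ell)$. The former has dimension greater than $[E:\Q_\ell]$ and the latter has dimension at most two, a contradiction.

Finally, the open subgroup $[H,H]$ of $T$ lies in $I_\bv$. As $D_\bv/I_\bv$ is torsion-free, $T\subset I_\bv$.
\end{proof}

For a power $q>1$ of a prime number $p$, define
\[
W_q:=\Z_p^\times\times q^{\Zh}\ \subset\ \Z_p^\times\times\prod_{\ell\neq p}\Z_\ell^\times=\Zh^\times .
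\]
We regard each $\Z_\ell^\times$ as a subgroup of $\Zh^\times$, with all other coordinates equal to $1$.

\begin{lemma}\label{l:Wq}
We have $W_q\cap\Z_\ell^\times=1$ for all $\ell\neq p$. The group $W_q$ determines $q$.
\end{lemma}

\begin{proof}
Suppose that $a\in\Zh$ satisfies $q^a=1$ in $\Z_m^\times$ for all prime numbers $m\neq\ell,p$. By Zsigmondy's theorem, every integer $n>6$ is the order of $q$ modulo some prime number $m$, and $m\neq\ell$ with at most one exception. So $a$ is divisible by all large integers, and $a=0$. This proves the first statement, which shows that $W_q$ determines $p$. Then $q-1$ is the largest integer prime to $p$ modulo which $W_q$ is trivial.
\end{proof}

\begin{definition}
Let $v$ be a prime of residue characteristic $p$. An element $g\in G_K$ is \emph{fully tame at $v$} if $g\in I_\bv$ for some $\bv$ above $v$, $g_p=1$, and $g_\ell\neq1$ for all $\ell\neq p$. We denote by $\Sigma_v\subset X(G_K)$ the set of classes of such elements.
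\end{definition}

A generator of a complement of $P_\bv$ in $I_\bv$ is fully tame, so $\Sigma_v$ is non-empty. By Lemma \ref{l:schmidt}, the sets $\Sigma_v$ are pairwise disjoint.

\begin{lemma}\label{l:tame}
A class $g$ satisfies $W(g)=W_q$ if and only if $g\in\Sigma_v$ for a prime $v$ of norm $q$.
\end{lemma}

\begin{proof}
Let $g\in I_\bv$ be fully tame, with $Nv=q$. If $sgs^{-1}=g^k$, then $s\in D_\bv$ by Lemma \ref{l:schmidt}, so $s$ acts on $I_\bv/P_\bv$ through $q^{\Zh}$. All coordinates of $g$ in $I_\bv/P_\bv$ are non-zero, so $k\in W_q$. Conversely, given $k\in W_q$, choose $s\in D_\bv$ acting on $I_\bv/P_\bv$ as $k$. Then $sgs^{-1}$ and $g^k$ agree modulo $P_\bv$, and both generate complements of $P_\bv$ in $P_\bv\langle g\rangle$. These complements are conjugate under $P_\bv$ and inject into $I_\bv/P_\bv$, so $sgs^{-1}$ is conjugate to $g^k$. Thus $W(g)=W_q$.

Now let $g$ be any element with $W(g)=W_q$, and let $\ell\neq p$. If $g_\ell$ had finite order, then $W(g)$ would contain an open subgroup of $\Z_\ell^\times$, contrary to Lemma \ref{l:Wq}. So $\langle g_\ell\rangle\cong\Z_\ell$. Moreover, $g_\ell$ is conjugate to $g_\ell^q$. By Lemma \ref{l:local}, $g_\ell$ lies in the inertia group of a prime of residue characteristic different from $\ell$. Since $g$ commutes with $g_\ell$, Lemma \ref{l:schmidt} shows that $g$ lies in the decomposition group of this prime. Hence it is the same prime $\bv$ for all $\ell\neq p$, and its residue characteristic must be $p$.

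Suppose that $g_p\neq1$. Then $\langle g_p\rangle\cong\Z_p$, because $D_\bv$ is torsion-free. As $\Z_p^\times\subset W(g)$, Lemma \ref{l:local} puts $g_p$ in the inertia group of a prime of residue characteristic different from $p$. This contradicts Lemma \ref{l:schmidt}. So $g$ is fully tame at $v$. By the first part $W_q=W_{Nv}$, and hence $q=Nv$.
\end{proof}

\begin{proposition}\label{p:primes}
There is a unique bijection $v\mapsto v'$ from the primes of $K$ to those of $L$ with $\varphi(\Sigma_v)=\Sigma_{v'}$. It satisfies $Nv'=Nv$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:tame}, $\varphi$ maps $\bigcup_{Nv=q}\Sigma_v$ onto the corresponding union for $L$. It remains to separate primes $v,w$ of the same norm $q$. Fix two distinct prime numbers $\ell,m$ not dividing $q$. For $g\in\Sigma_v$ and $h\in\Sigma_w$, we claim that
\[
v=w\iff\text{there is a class $x$ with } x_\ell=g_\ell\text{ and } x_m=h_m .
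\]
If $v=w$, choose representatives of $g$ and $h$ in the same (abelian) complement of $P_\bv$, and take $x=g_\ell h_m$. Conversely, a representative of $x$ commutes with its non-trivial $\ell$-part and $m$-part. By Lemma \ref{l:schmidt} it lies in a decomposition group above $v$ and in one above $w$, so $v=w$.

By Proposition \ref{p:classes}(b), the condition on the right is preserved by $\varphi$ and by its inverse.
\end{proof}

In particular, $K$ and $L$ have the same residue characteristics. So they are both number fields or both function fields.

\section{From primes to decomposition groups}\label{s:dec}

\begin{lemma}\label{l:dense}
Let $\bv$ have residue characteristic $p$. Let $Z_\bv$ be the set of $h\in G_K$ such that $1\neq h_\ell\in I_\bv$ for some $\ell\neq p$. Then $Z_\bv$ is a dense subset of $D_\bv$.
\end{lemma}

\begin{proof}
Lemma \ref{l:schmidt} gives $Z_\bv\subset D_\bv$. Let $U$ be an open normal subgroup of $D_\bv$, of index $n$. We must show that $Z_\bv$ maps onto $D_\bv/U$.

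Put $q=Nv$. Choose a prime number $r>n$ and a prime divisor $\ell$ of $(q^r-1)/(q-1)$. Then $\ell\neq p$, and the order of $q$ modulo $\ell$ is $1$ or $r$. In the first case $\ell=r$, and in the second case $\ell>r$. So $\ell>n$, and the order of the closure of $q^\Z$ in $\Z_\ell^\times$ is prime to $n$.

Let $T=\langle t\rangle\cong\Z_\ell$ be a Sylow $\ell$-subgroup of $I_\bv$. It is also a Sylow subgroup of the normal subgroup $I_\bv\cap U$ of $D_\bv$. By the Frattini argument, the normalizer of $T$ in $D_\bv$ maps onto $D_\bv/U$. This normalizer acts on $T$ through the closure of $q^\Z$, so the centralizer of $T$ has index prime to $n$ in it. Hence the centralizer also maps onto $D_\bv/U$. If $c$ lies in the centralizer, then $h=c_{\ell'}t$ satisfies $h_\ell=t$, and it has the same image in $D_\bv/U$ as $c$.
\end{proof}

\begin{proposition}\label{p:dec}
For every prime $v$ of $K$ we have $\varphi(X_v)=X_{v'}$.
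\end{proposition}

\begin{proof}
For $\ell\neq p$, every non-trivial pro-$\ell$ element of $I_\bv$ lies in a complement of $P_\bv$, so it is the $\ell$-part of a fully tame element. By Lemma \ref{l:dense}, $X_v$ is therefore the closure of
\[
\{x: x_\ell=g_\ell\text{ for some } g\in\Sigma_v\text{ and some }\ell\neq p\}.
\]
By Propositions \ref{p:classes}(b) and \ref{p:primes}, $\varphi$ maps this set onto the corresponding set for $v'$.
\end{proof}

\begin{corollary}\label{c:ab}
The map $\Phi$ restricts to an isomorphism between the groups of linear characters of $G_K$ and $G_L$. Dually, $\varphi$ induces an isomorphism of topological groups $\varphi^\ab\colon G_K^\ab\to G_L^\ab$, and $\varphi^\ab(D_v^\ab)=D_{v'}^\ab$ for all $v$.
\end{corollary}

\begin{proof}
Choose $g_v\in\Sigma_v$ for every $v$. A finite Galois extension is unramified at almost all primes, so $g_v\to1$ as $Nv\to\infty$. For the same reason $\varphi(g_v)\to1$. Hence $\varphi(1)=1$, that is, $\Phi$ preserves degrees.

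A unit of finite order in $R(G)$ has absolute value $1$ everywhere. So its inner product with itself is $1$, and it is plus or minus a linear character. Thus the linear characters are exactly the units of finite order and degree $1$, and $\Phi$ preserves them. The rest follows from Pontryagin duality and Proposition \ref{p:dec}.
\end{proof}

\section{A conditional form of the theorem}\label{s:cond}

\begin{proposition}\label{p:cond}
Suppose that a field isomorphism $\sigma\colon K\to L$ satisfies $\sigma(v)=v'$ for almost all $v$. Then $\Phi=\sigma_*\circ\psi^k$ for some $k\in\Zh^\times$, and no other pair $(\sigma,k)$ gives $\Phi$.
\end{proposition}

\begin{proof}
Replacing $\Phi$ by $\sigma_*^{-1}\circ\Phi$, we may assume that $K=L$ and that $v'=v$ for almost all $v$.

Let $g\in G_K$. We first show that $\varphi(g)=g^{a(g)}$ in $X(G_K)$ for some $a(g)\in\Zh$. By compactness, it suffices to show this in $\Gal(E/K)$ for every finite Galois extension $E$. Since $\varphi$ is continuous, there is a finite Galois extension $E_1\supset E$ such that the image of $\varphi(x)$ in $X(\Gal(E/K))$ depends only on the image of $x$ in $X(\Gal(E_1/K))$. By Chebotarev's theorem, there is a prime $v=v'$, unramified in $E_1$, with a Frobenius element $h\in D_\bv$ that agrees with $g$ on $E_1$. Then $\varphi(h)\in X_v$ by Proposition \ref{p:dec}, and the image of $D_\bv$ in $\Gal(E/K)$ is generated by $g$. As $\varphi(g)$ and $\varphi(h)$ have the same image in $X(\Gal(E/K))$, the claim follows.

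Consequently, $\varphi^\ab$ induces on each finite quotient $B$ of $G_K^\ab$ an automorphism that sends every element to a power of itself. Such an automorphism has the form $b\mapsto b^c$ with $c$ independent of $b$. Indeed, write $B=\langle b_0\rangle\times B_1$ with $b_0$ of maximal order, and compare the images of $b_0$ and $b_0b_1$ for $b_1\in B_1$. By compactness, $\varphi^\ab$ is the $c$-th power map for some $c\in\Zh$.

There is a surjection $d\colon G_K\to\Zh$, given by the cyclotomic $\Zh$-extension or by the constant field extensions. It shows that $c\in\Zh^\times$. Applying $d$ to $\varphi(g)$ gives $a(g)d(g)=c\,d(g)$. So $a(g)=c$ whenever $d(g)$ is a non-zero integer. Such $g$ are dense in $G_K$, because $d$ is an open map. By continuity $\varphi(x)=x^c$ for all $x$, which means that $\Phi=\psi^{1/c}$.

For uniqueness, note that the bijection of primes attached to $\sigma_*\circ\psi^k$ is $v\mapsto\sigma(v)$. This determines $\sigma$, because the finite group $\Aut(K)$ acts freely on the primes above a completely split prime of its fixed field. Then $k$ is determined, because $G_K$ has linear characters of every order.
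\end{proof}

\section{The function field case}\label{s:FF}

We use the following result of Uchida \cite[Lemmas 8--11]{U77}, in the form given in \cite[Lemma 7.3]{CSLMS}.

\begin{lemma}[Uchida]\label{l:uchida}
Let $K$ and $L$ be global function fields, $v\mapsto v'$ a bijection between their primes, and $\sigma\colon K^\times\to L^\times$ a group isomorphism. Suppose that for all $v$ and all $x\in K^\times$,
\[
\ord_{v'}(\sigma x)=\ord_v(x)\qquad\text{and}\qquad\ord_{v'}(\sigma x-1)>0\iff\ord_v(x-1)>0 .
\]
Then $\sigma$, extended by $0\mapsto0$, is a field isomorphism.
\end{lemma}

\begin{proposition}\label{p:FF}
If $K$ and $L$ are function fields, then there is a field isomorphism $\sigma\colon K\to L$ with $\sigma(v)=v'$ for all $v$.
\end{proposition}

\begin{proof}
The degrees of the primes of a global function field have greatest common divisor $1$. Since $Nv=Nv'$, the constant fields of $K$ and $L$ have the same size, and $\deg v=\deg v'$.

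Let $d_K\colon G_K^\ab\to\Zh$ be the action on constants, normalized so that a Frobenius element at $v$ maps to $\deg v$. A Galois extension is determined by its completely split primes. So a character $\chi$ of order $n$ factors through $d_K$ if and only if the primes $v$ with $\chi(D_v^\ab)=1$ are exactly those with $n\mid\deg v$. By Corollary \ref{c:ab}, $\Phi$ and its inverse preserve this property. Hence $d_L\circ\varphi^\ab=c\,d_K$ for some $c\in\Zh^\times$. The isomorphism $\theta(x):=\varphi^\ab(x)^{1/c}$ then satisfies
\[
d_L\circ\theta=d_K,\qquad\theta(D_v^\ab)=D_{v'}^\ab .
\]

We conclude as in \cite[\S\S7--8]{CSLMS}. The reciprocity map $\rec_K\colon\mathbb A_K^\times\to G_K^\ab$ has kernel $K^\times$. It maps $K_v^\times$ isomorphically onto $D_v^\ab\cap d_K^{-1}(\Z)$, and $d_K(\rec_Kx)=\ord_v(x)\deg v$ for $x\in K_v^\times$. So $\theta$ induces isomorphisms $K_v^\times\to L_{v'}^\times$ that preserve valuations. They also preserve the principal units, which are the $(Nv-1)$-th powers of units. Their product is an isomorphism $\Theta\colon\mathbb A_K^\times\to\mathbb A_L^\times$, and $\rec_L\circ\,\Theta=\theta\circ\rec_K$ by continuity of $\theta$. Comparing kernels gives $\Theta(K^\times)=L^\times$. By Lemma \ref{l:uchida}, the restriction of $\Theta$ to $K^\times$ defines the required $\sigma$.
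\end{proof}

\section{The number field case}\label{s:NF}

Here quadratic characters suffice, as in \cite{Sm}. We compare the representations of $G_\Q$ that they induce, as in \cite[\S10]{CSLMS}. For a field $F$ of characteristic zero, we identify $Q(F):=F^\times/F^{\times2}$ with the group of characters of $G_F$ of order at most two, by $a\mapsto\chi_a$.

\begin{lemma}\label{l:index}
Let $K$ be a number field and $Q_0$ a subgroup of finite index in $Q(K)$. There is a finite set $S$ of primes such that, for all distinct primes $v,w\notin S$, some $a\in Q_0$ is a square in $K_v$ and not in $K_w$.
\end{lemma}

\begin{proof}
Otherwise there are infinitely many pairwise disjoint pairs $\{v_i,w_i\}$ such that $Q_0$ does not map onto $Q(K_{v_i})\times Q(K_{w_i})$. By weak approximation, $Q(K)$ maps onto the product of the first $n$ of these groups. So $Q_0$ has index at least $2^n$ for every $n$.
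\end{proof}

\begin{proposition}\label{p:NF}
If $K$ and $L$ are number fields, then there is a field isomorphism $\sigma\colon K\to L$ with $\sigma(v)=v'$ for almost all $v$.
\end{proposition}

\begin{proof}
Corollary \ref{c:ab} gives an isomorphism $a\mapsto a'$ from $Q(K)$ to $Q(L)$ such that
\begin{equation}\label{e:squares}
a\text{ is a square in }K_v\iff a'\text{ is a square in }L_{v'} .
\end{equation}
For almost all prime numbers $p$, the trace of a Frobenius element at $p$ on $\Ind_{G_K}^{G_\Q}\chi_a$ is $\sum_{Nv=p}\chi_a(\mathrm{Frob}_v)$. By \eqref{e:squares}, the equality $Nv=Nv'$ and Chebotarev's theorem, we obtain
\begin{equation}\label{e:ind}
\Ind_{G_K}^{G_\Q}\chi_a\cong\Ind_{G_L}^{G_\Q}\chi_{a'} .
\end{equation}
In particular $[K:\Q]=[L:\Q]$.

Let $M$ be a finite Galois extension of $\Q$ containing $K$ and $L$, and restrict \eqref{e:ind} to $G_M$. The left-hand side contains $\chi_a$. The right-hand side is the sum of the characters $\chi_{\beta(a')}$ over the embeddings $\beta\colon L\to M$. So $Q(K)$ is the union of the finitely many subgroups
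\[
Q_\beta:=\{a\in Q(K): a=\beta(a')\text{ in }Q(M)\}.
\]
If a group is a finite union of subgroups, then one of them has finite index (B.\,H.~Neumann \cite{Nm}). Fix $\beta$ such that $Q_\beta$ has finite index, and let $S$ be the set given by Lemma \ref{l:index} for $Q_\beta$.

We claim that $\beta(L)=K$. Since the degrees agree, it suffices to show that every $\delta\in\Gal(M/\beta(L))$ lies in $\Gal(M/K)$. Suppose that $\delta$ does not. Choose a prime $u$ of $M$ above a prime number that splits completely in $M$ and lies below no element of $S$. The primes $v$ and $w$ of $K$ below $u$ and $\delta^{-1}u$ are distinct, because $u$ has trivial stabilizer in $\Gal(M/\Q)$. Choose $a\in Q_\beta$ that is a square in $K_v$ and not in $K_w$. Then $a$ is a square in $M_u$ and $\delta a$ is not. But $\delta$ fixes the class $a=\beta(a')$ in $Q(M)$, a contradiction.

Put $\sigma:=\beta^{-1}\colon K\to L$. The kernel of $Q(K)\to Q(M)$ is finite, so the equality $a=\beta(a')$ holds in $Q(K)$ for all $a$ in a subgroup $Q_0$ of finite index. By \eqref{e:squares}, an element of $Q_0$ is a square at $v$ if and only if it is a square at $\beta(v')$. Since $v\mapsto\beta(v')$ is a bijection, Lemma \ref{l:index} gives $v=\beta(v')$ for almost all $v$.
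\end{proof}

Theorem \ref{THM} is now proved.

\section{Comparison with coarser invariants}

The integral structure of $R(G_K)$ cannot be traded for complex coefficients. The algebra $R(G_K)\otimes\C$ consists of the locally constant functions on $X(G_K)$. This space is profinite and metrizable, and it has no isolated points because $G_K^\ab$ is infinite. So it is a Cantor set, and the algebra is the same for every $K$.

Although the last two sections use only linear characters, the subring that these span does not determine $K$, by \cite{On}. By \cite{KP}, neither does the subring spanned by the characters of two-step nilpotent quotients. The remaining characters are what allows us to find the primes in Lemma \ref{l:tame}.

Our method does not apply as it stands to the ring of representations defined over $\Q$, on which all the operations $\psi^k$ are trivial. We do not know whether that ring determines $K$.

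\end{document}
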